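\documentclass{amsproc}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[Small generators of number fields]{The best absolute constant for small generators of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every number field $k$, whatever its degree, has a defining polynomial whose coefficients and Mahler measure are at most $(41/\sqrt{163})\,|\Delta_k|^{1/2}$. The constant is best possible, and $\Q(\sqrt{-163})$ is the only field that requires it. We also show that the bound of Vaaler and Widmer for fields with a real embedding holds for all number fields of degree at least $25$, and for all but finitely many of the others. The proofs use the recently obtained zero-free half-plane for Dedekind zeta-functions.
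\end{abstract}

\maketitle

\section{Introduction}

For an algebraic number $\alpha$ we write $H(\alpha)$ for its absolute multiplicative Weil height, $f_\alpha$ for its minimal polynomial over $\Z$, and $|f_\alpha|$ for the largest absolute value of a coefficient of $f_\alpha$. If $\alpha$ has degree $d$, then $H(\alpha)^d$ is the Mahler measure of $f_\alpha$.

Let $k$ be a number field of degree $d$ and discriminant $\Delta_k$. Ruppert \cite[Question 2]{Rupp} asked whether $k$ always has a generator $\alpha$ with
\begin{equation}\label{rup}
|f_\alpha| \le C(d)\, |\Delta_k|^{1/2},\quad\text{or equivalently}\quad H(\alpha)\le B(d)\,|\Delta_k|^{1/2d}.
\end{equation}
He proved this for $d=2$, with an ineffective constant in the imaginary case. For fields with a real embedding, Vaaler and Widmer \cite[Theorem 1.2]{VW} found a generator with
\begin{equation}\label{vw}
H(\alpha)\le c_k,\quad\text{where}\quad c_k = \Bigl(\frac{2}{\pi}\Bigr)^{s/d}|\Delta_k|^{1/2d}
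\end{equation}
and $s$ is the number of complex places. For the remaining fields they deduced (\ref{rup}) from GRH. Later (\ref{vw}) was extended to fields that contain a non-real root of unity \cite{AVW}, and (\ref{rup}) to abelian fields of large degree \cite{Wid}. Very recently Bhargava and Vemulapalli \cite{BV} proved (\ref{rup}) for all number fields, and Frei, Sofos and Widmer \cite[Corollary 1.7]{FSW} derived it from the quasi-Riemann hypothesis. The exponent cannot be lowered when $d$ is even \cite[Theorem 2]{Wid}; for odd $d$ see \cite{BV2}.

The constants in \cite{BV} and \cite{FSW} depend on the degree. Even when (\ref{vw}) is available, the usual comparison of the two heights leads to a constant $C(d)$ that grows exponentially. This suggests a sharper form of Ruppert's question.

\begin{question}\label{q1}
Can $B(d)$ and $C(d)$ be chosen independently of $d$? If so, what are their least admissible values?
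\end{question}

Our main result answers both parts.

\begin{theorem}\label{thm1}
Every number field $k$ of degree $d$ contains an element $\alpha$ such that
\begin{equation}\label{main}
k=\Q(\alpha),\quad\text{and}\quad \max\bigl\{|f_\alpha|,\ H(\alpha)^d\bigr\}\le \frac{41}{\sqrt{163}}\,|\Delta_k|^{1/2}.
\end{equation}
If $k\ne\Q(\sqrt{-163})$, then $\alpha$ can be chosen so that the inequality is strict.
\end{theorem}

No generator of $\Q(\sqrt{-163})$ has $|f_\alpha|<41$ or $H(\alpha)^2<41$ (see Section \ref{s163}). So the least constants that are admissible in (\ref{rup}) for all degrees at once are
\begin{equation*}
C=\frac{41}{\sqrt{163}}=3.2113\cdots\quad\text{and}\quad B=\sqrt{C}=1.7920\cdots.
\end{equation*}

Our second result removes the real embedding from the theorem of Vaaler and Widmer without changing their constant, at the cost of finitely many fields.

\begin{theorem}\label{thm2}
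Every number field of degree at least $25$ has a generator that satisfies {\rm (\ref{vw})}. Only finitely many number fields have no such generator, and their discriminants are effectively bounded.
\end{theorem}

In large degree both bounds can be improved further.

\begin{theorem}\label{thm3}
If $d$ exceeds an effective absolute constant, then every number field $k$ of degree $d$ has a generator $\alpha$ with
\begin{equation*}
H(\alpha)\le 0.54\,|\Delta_k|^{1/2d}\quad\text{and}\quad |f_\alpha|\le (0.64)^d\,|\Delta_k|^{1/2}.
\end{equation*}
\end{theorem}

As $|\Delta_k|^{1/d}$ is constant in an infinite class field tower, neither $0.54$ nor $0.64$ can be replaced by a function of $d$ that tends to $0$. We have not determined the exceptional fields in Theorem \ref{thm2}; one of them is $\Q(\sqrt{-163})$.

All three theorems depend on the following form of the quasi-Riemann hypothesis.

\begin{theorem}[{\cite[Theorem 17.1]{Liu}}]\label{qrh}
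For every number field $k$, the Dedekind zeta-function $\zeta_k(z)$ has no zero with $\Re(z)>7/8$.
\end{theorem}

For abelian fields this is due to OpenAI \cite{OAI}. Cureton and Thorner obtained the half-plane $\Re(z)>31/32$ for all fields (see the account in \cite{Liu}), and Liu obtained one slightly larger than that stated here. These works are recent preprints, and we use Theorem \ref{qrh} as a quoted result. It is applied only to the field $k$ under consideration. For Theorems \ref{thm1} and \ref{thm3} we need only that $\zeta_k$ has no \emph{real} zero in $(7/8,1)$.

We start from Hecke's formula, which expresses $\zeta_k$ as an average of Epstein zeta-functions of ideal lattices. It is classical that a very short vector makes an Epstein zeta-function positive (see \cite{BG}, and \cite{Kha} for ideal lattices). Bhargava and Vemulapalli brought this principle to Ruppert's question, using it at $z=1/2$ together with subconvexity. We use instead the sign of $\zeta_k$ to the left of its pole. This controls all sublattices of rank at most $d/2$ in one ideal lattice, with no loss in $d$, and so allows us to avoid all proper subfields at once. For imaginary quadratic fields the resulting constant is too large by a factor of about two. We remove that factor by means of the multiplicative structure of the set of reduced ideals.

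\section{Preliminaries}

Let $k$ have degree $d\ge2$, and let $\tau$ run over its embeddings into $\C$. We embed $k$ in the $d$-dimensional Euclidean space
\begin{equation*}
k_\R=\bigl\{(x_\tau)\in\C^d: x_{\overline\tau}=\overline{x_\tau}\bigr\},\qquad \langle x,y\rangle=\sum_\tau x_\tau\overline{y_\tau},\qquad |x|^2=\langle x,x\rangle.
\end{equation*}
A fractional ideal $\fa$ becomes a lattice of determinant $|\Delta_k|^{1/2}N\fa$. By an \emph{ideal lattice} we mean a lattice $L=g\fa$ of determinant $1$, where $g\in k_\R$ has positive coordinates. If $x=g\xi\ne0$ and $y=g\eta$ with $\xi,\eta\in k$, we write $y/x$ for the element $\eta/\xi$ of $k$.

Let $\|f\|_1$ denote the mean of $|f(z)|$ over the unit circle. By Cauchy's formula and Jensen's inequality, a generator $\alpha$ of $k$ satisfies
\begin{equation}\label{l1}
\max\bigl\{|f_\alpha|,\ H(\alpha)^d\bigr\}\le\|f_\alpha\|_1.
\end{equation}
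For $0\le P\le S$ we define
\begin{equation*}
J_d(S,P)=\frac1{2\pi}\int_0^{2\pi}\Bigl(\frac{S+P\cos\phi}{d}\Bigr)^{d/2}\dd\phi.
\end{equation*}
This is nondecreasing in $S$ and, by convexity, in $P$. Since $J_d(S,P)\le e^{(S+P-d)/2}$, we have
\begin{equation}\label{crude}
J_d(S,P)<3.2\quad\text{whenever}\quad S+P\le d+2.3.
\end{equation}

\begin{lemma}\label{lempair}
Let $x$ and $y$ belong to an ideal lattice, and suppose that $k=\Q(y/x)$, $|x|^2+|y|^2\le S$ and $|x|^2\le P\le S$. Then $k$ has a generator $\alpha$ with
\begin{equation*}
H(\alpha)\le (S/d)^{1/2}|\Delta_k|^{1/2d}\quad\text{and}\quad \|f_\alpha\|_1\le J_d(S,P)\,|\Delta_k|^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Replacing $y$ by a shortest vector of $y+\Z x$, we may assume that $2|\langle x,y\rangle|\le|x|^2$. Write $x=g\xi$ and $y=g\eta$ with $\xi,\eta\in\fa$, and put $\alpha=y/x$. As in \cite[Section 2]{BV} we consider
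\begin{equation*}
F(T)=|\Delta_k|^{1/2}\prod_\tau(x_\tau T-y_\tau)=(N\fa)^{-1}\prod_\tau\bigl(\tau(\xi)T-\tau(\eta)\bigr).
\end{equation*}
The coefficients of the last product are rational and lie in the ideal $\prod_\tau\tau(\fa)=(N\fa)$ of the Galois closure. Hence $F$ belongs to $\Z[T]$, and so it is a nonzero integer multiple of $f_\alpha$. Its Mahler measure is $|\Delta_k|^{1/2}\prod_\tau\max\{|x_\tau|,|y_\tau|\}$. We have
\begin{equation*}
\sum_\tau\max\{|x_\tau|,|y_\tau|\}^2\le S,\qquad \sum_\tau|x_\tau e^{i\phi}-y_\tau|^2=|x|^2+|y|^2-2\langle x,y\rangle\cos\phi,
\end{equation*}
and both bounds follow from the inequality of the arithmetic and geometric means.
\end{proof}

Let $\gamma_n$ denote Hermite's constant. For $n=2,3,\dots,8$ the values of $\gamma_n^n$ are $4/3$, $2$, $4$, $8$, $64/3$, $64$, $256$ (see \cite[Chapter 1]{CS}). Blichfeldt's inequality $\gamma_n\le(2/\pi)\Gamma(2+n/2)^{2/n}$ from \cite{Bli} gives $\gamma_9<2.241$ and $\gamma_{10}<2.374$. It also implies \cite[Theorem 1]{WC} that
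\begin{equation}\label{herm}
\gamma_n\le \frac n8+\frac65\quad\text{for all $n$}.
\end{equation}

We write $m(k)$ for the number of maximal proper subfields of $k$.

\begin{lemma}\label{lemsub}
We have $m(k)\le d-1$, and $m(k)\le (d-1)/2$ if $d$ is odd. If $d=2p$ with $p$ an odd prime, then $m(k)\le p+1$. If $d=12$, then $m(k)\le8$.
\end{lemma}

\begin{proof}
Fix an embedding $\tau_0$. Exactly $[k:k']-1$ other embeddings agree with $\tau_0$ on a subfield $k'$. None of them agrees with $\tau_0$ on two distinct maximal subfields, as these generate $k$. Summing over the maximal subfields we get
\begin{equation}\label{subsum}
\sum_{k'}\bigl([k:k']-1\bigr)\le d-1,
\end{equation}
which proves the first two bounds. The subfields of index $2$ correspond to the involutions in $\Aut(k)$, a group of order dividing $d$. If $d=2p$, there are at most $p$ involutions and at most one quadratic subfield. If $d=12$ and there are at most three involutions, then (\ref{subsum}) gives $m(k)\le7$. Otherwise $\Aut(k)$ is dihedral of order $12$, so $k/\Q$ is Galois, and this group has eight minimal subgroups.
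\end{proof}

\begin{lemma}\label{lemstep}
Suppose that $k=k_0(\beta,\eta)$, where $\beta$ is quadratic over the subfield $k_0$. Then $k=k_0(\eta+c\beta)$ for all integers $c$ with at most one exception.
\end{lemma}

\begin{proof}
If $k'=k_0(\eta+c\beta)$ is a proper subfield, then $k=k'(\beta)$ is quadratic over $k'$. The nontrivial automorphism of $k/k'$ restricts to that of $k_0(\beta)/k_0$, and it commutes with the trace from $k$ to $k_0(\beta)$. Therefore
\begin{equation*}
\Tr_{k/k_0(\beta)}(\eta)+c\,[k:k_0(\beta)]\,\beta\in k_0,
\end{equation*}
and this determines $c$.
\end{proof}

\section{Application of Hecke's formula and the zero-free half-plane}

Let $L$ be an ideal lattice, let $L'\subseteq L$ be a sublattice of rank $r\ge1$, and for $v>0$ put
\begin{equation*}
\theta_{L'}(v)=\sum_{x\in L'}\exp\bigl(-\pi|x|^2v^{-2/d}\bigr).
\end{equation*}
Poisson summation in the span of $L'$ gives
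\begin{equation}\label{pois}
v^{-r/d}\,\theta_{L'}(v)=(\det L')^{-1}\sum_{w\in (L')^*}\exp\bigl(-\pi|w|^2v^{2/d}\bigr).
\end{equation}
So the left side of (\ref{pois}) is decreasing in $v$ and is at least $(\det L')^{-1}$. In particular $\theta_L(v)\ge\max\{1,v\}$.

For $\Re(z)>1$ the completed Epstein zeta-function of $L$ is
\begin{equation*}
Z_L(z)=\int_0^\infty\bigl(\theta_L(v)-1\bigr)v^{-z-1}\dd v=\frac d2\,\pi^{-dz/2}\,\Gamma\Bigl(\frac{dz}2\Bigr)\sum_{0\ne x\in L}|x|^{-dz}.
\end{equation*}
By (\ref{pois}), the difference $\theta_L(v)-v$ tends to $0$ as $v\to\infty$. On removing the term $\int_1^\infty v^{-z}\dd v=1/(z-1)$ from the integral, we find that the meromorphic continuation satisfies
\begin{equation}\label{cont}
Z_L(\sigma)=\int_0^\infty\bigl(\theta_L(v)-1-v\bigr)v^{-\sigma-1}\dd v\quad\text{for $0<\sigma<1$.}
\end{equation}

We average over the ideal lattices $g\fa$ by giving equal weight to the ideal classes and integrating over $g$ modulo units. Hecke's formula (see \cite[Chapter VII, \S5]{Neu} or \cite[Theorem 3.4]{Kha}) states that the mean of $Z_L(z)$ is a positive constant multiple of the completed Dedekind zeta-function of $k$. The gamma factors are positive on $(0,1)$, and $\zeta_k$ is negative just to the left of its pole. Hence Theorem \ref{qrh} implies that
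\begin{equation}\label{hecke}
\text{the mean of $Z_L(\sigma)$ is at most $0$ for $7/8\le\sigma<1$.}
\end{equation}

\begin{lemma}\label{lemeps}
Let $U\ge1$ and $\lambda\le1/2<\sigma<1$. If $\theta_L(v)\ge U^{1/2}v^\lambda$ for $U^{-1}\le v\le U$, then
\begin{equation}\label{eps}
(2\sigma-1)Z_L(\sigma)\ge\frac{U^\sigma}{\sigma}-\frac{U^{1-\sigma}}{1-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
In (\ref{cont}) we use $\theta_L(v)\ge1$ for $v<U^{-1}$, and $\theta_L(v)\ge v$ for $v>U$. This gives
\begin{equation*}
Z_L(\sigma)\ge U^{1/2}\int_{1/U}^Uv^{\lambda-\sigma-1}\dd v-\int_{1/U}^\infty v^{-\sigma-1}\dd v-\int_0^Uv^{-\sigma}\dd v.
\end{equation*}
The first integral is $2\sinh\bigl((\sigma-\lambda)\log U\bigr)/(\sigma-\lambda)$, which is least when $\lambda=1/2$. Therefore
\begin{equation*}
Z_L(\sigma)\ge\frac{2(U^\sigma-U^{1-\sigma})}{2\sigma-1}-\frac{U^\sigma}\sigma-\frac{U^{1-\sigma}}{1-\sigma},
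\end{equation*}
and this is (\ref{eps}).
\end{proof}

From now on we write $u=7^{4/3}=13.3905\cdots$.

\begin{lemma}\label{lemgood}
There exists an ideal lattice $L$ in which every sublattice $L'$ of rank $1\le r\le d/2$ satisfies
\begin{equation}\label{good}
(\det L')^2\ge u^{-1},\quad\text{and}\quad \theta_{L'}(V)\le (uV)^{1/2}\quad\text{for all $V>u$.}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{hecke}) we can choose $L$ with $Z_L(7/8)\le0$. At $\sigma=7/8$ the right side of (\ref{eps}) is positive for $U>u$. So the hypothesis of Lemma \ref{lemeps} fails for every $U>u$.

If $(\det L')^2<u^{-1}$, then (\ref{pois}) shows that this hypothesis holds with $U=(\det L')^{-2}$ and $\lambda=r/d$, a contradiction. If the second inequality is false, then $\theta_{L'}(V)\ge(UV)^{1/2}$ for some $U$ with $u<U\le V$. As $v^{-1/2}\theta_{L'}(v)$ is decreasing, the hypothesis holds with this $U$ and $\lambda=1/2$, again a contradiction.
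\end{proof}

In the next two sections $L$ is the lattice of Lemma \ref{lemgood}.

\section{Fields of large degree}

For $m\ge1$ we define
\begin{equation*}
\rho(d,m)=\frac{(d+4)^2}{2\pi(d+6)}\,W^{4/d},\quad\text{where}\quad W=\frac{m(d+4)u^{1/2}}4.
\end{equation*}
The proof of the next lemma uses an auxiliary function of the kind employed by Cohn and Elkies \cite{CE}.

\begin{lemma}\label{lemlarge}
If $d\ge7$ and $m(k)\le m$, then the hypotheses of Lemma {\rm\ref{lempair}} can be satisfied with
\begin{equation}\label{SP}
P=\frac d8+\frac65\quad\text{and}\quad S=P+\rho(d,m).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a shortest nonzero vector of $L$. Then $|x|^2\le P$ by (\ref{herm}). For each maximal subfield $k_j$, the sublattice $L_j=\{y\in L:y/x\in k_j\}$ has rank at most $d/2$. Write $\rho=\rho(d,m)$. It suffices to find a vector $y\in L$ with $|y|^2<\rho$ that lies in none of the $L_j$. We suppose that there is no such vector.

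Put $q=(d+4)/(d+6)$ and $t=qW^{4/d}$, so that $\rho=(d+4)t/(2\pi)$. The function $\varphi(y)=(\rho-|y|^2)e^{-\pi|y|^2/t}$ has Fourier transform
\begin{equation*}
\widehat\varphi(w)=t^{d/2}\Bigl(\frac{2t}\pi+t^2|w|^2\Bigr)e^{-\pi t|w|^2}>0.
\end{equation*}
By Poisson summation,
\begin{equation}\label{lower}
\sum_{y\in L}\varphi(y)>\frac{2t}{\pi}\,t^{d/2}.
\end{equation}

By our supposition, $\varphi(y)\le0$ at the points of $L$ outside the $L_j$. At every point we have
\begin{equation*}
\varphi(y)\le\rho\, e^{-|y|^2/\rho}e^{-\pi|y|^2/t}=\rho\, e^{-\pi|y|^2/(qt)}.
\end{equation*}
The number $V=(qt)^{d/2}=q^dW^2$ satisfies $V>e^{-2}W^2>u$, because $d\ge7$. So (\ref{good}) gives
\begin{equation*}
\sum_{y\in L}\varphi(y)\le\rho\sum_j\theta_{L_j}(V)\le\rho\, m\,u^{1/2}(qt)^{d/4}=\frac{2t}\pi\,W(qt)^{d/4}=\frac{2t}\pi\,t^{d/2}.
\end{equation*}
This contradicts (\ref{lower}).
\end{proof}

We record some values. In each column $m(k)\le m$, by Lemma \ref{lemsub} or because $d$ is prime.
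\begin{equation}\label{table}
\begin{array}{c|cccccccc}
d&11&12&13&14&15&16&26&28\\ \hline
m&1&8&1&8&7&15&14&27\\
\rho(d,m)<&5.5&11.08&5.7&10.4&9.9&11.78&11.19&12.44
\end{array}
\end{equation}
When $m=d-1$, both $(d+4)^2/(d(d+6))$ and $(\log W)/d$ are decreasing for $d\ge16$. Hence
\begin{equation}\label{mono}
\text{$\rho(d,d-1)/d$ is decreasing for $d\ge16$, with limit $1/(2\pi)$.}
\end{equation}

\begin{lemma}\label{lem11}
If $d\ge11$, then $k$ has a generator with $\|f_\alpha\|_1<3.2\,|\Delta_k|^{1/2}$.
\end{lemma}

\begin{proof}
For the values (\ref{SP}), the condition in (\ref{crude}) reads $\rho(d,m)\le 3d/4-0.1$. By (\ref{table}) it holds for $d=11,13,14,15$. For $d\ge16$ it holds because (\ref{table}) and (\ref{mono}) give $\rho(d,d-1)<0.74\,d$. For $d=12$ we calculate that $J_{12}(13.78,\,2.7)<2.98$. In each case Lemma \ref{lempair} completes the proof.
\end{proof}

\section{Fields of small degree}

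For $d\le 10$ the preceding argument loses too much, and we use reduction theory.

\begin{lemma}\label{lemsmall}
If $3\le d\le10$, then $k$ has a generator with $\|f_\alpha\|_1<3.2\,|\Delta_k|^{1/2}$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_d$ be a Korkine--Zolotarev basis of $L$, with Gram--Schmidt vectors $b_i^*$, and put $A_i=|b_i^*|^2$. Thus $b_i^*$ is a shortest nonzero vector in the projection of $L$ orthogonal to $b_1,\dots,b_{i-1}$, and the Gram--Schmidt coefficients have absolute value at most $1/2$. As $\det L=1$, we have
\begin{equation}\label{kz}
A_1\le\gamma_d,\qquad \tfrac34A_i\le A_{i+1}\le\gamma_{d-i}(A_1\cdots A_i)^{-1/(d-i)}.
\end{equation}
For $i\le d/2$ we have $A_1\cdots A_i\ge u^{-1}$ by (\ref{good}), and so $A_{i+1}\le\gamma_{d-i}u^{1/(d-i)}$. The relevant values are
\begin{equation}\label{beta}
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
\gamma_nu^{1/n}<&4.226&2.992&2.706&2.547&2.567&2.625&2.767
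\end{array}
\end{equation}

Let $\beta_i=b_i/b_1$. These numbers form a basis of $k$ over $\Q$, with $\beta_1=1$. For $j\ge3$ we put
\begin{equation*}
R_j=A_j+\tfrac14\sum_{3\le i<j}A_i.
\end{equation*}
We now construct $x,y\in L$ with $k=\Q(y/x)$, and we bound $S=|x|^2+|y|^2$ and $P=|x|^2$.

\smallskip
\emph{Case 1: $k=\Q(\beta_2)$.} With $x=b_1$ and $y=b_2$ we get $S\le\frac54A_1+A_2$ and $P=A_1$. These bounds are smaller than those found in the other two cases.

\smallskip
\emph{Case 2: $d\in\{6,8,9,10\}$ and $k=\Q(\beta_2,\beta_j)$ for some $3\le j\le d'+1$, where $d'$ is the largest proper divisor of $d$.} Let $E$ be the rational span of $b_1,b_2,b_j$. We call a two-dimensional subspace of $E$ bad if all ratios of its nonzero vectors lie in one maximal subfield $k'$. Each $k'$ accounts for at most one bad subspace. Indeed, two of them would span $E$ and have a nonzero vector in common, and this would force $\beta_2,\beta_j\in k'$. If $x,y$ span a subspace that is not bad, then $k=\Q(y/x)$. So it is enough to exhibit $m(k)+1$ pairs that span distinct subspaces. The first pair is $b_1,b_2$.

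Let $\Lambda=\Z b_1+\Z b_2$, and let $w$ be the point of the affine plane $b_j+\R\Lambda$ nearest to the origin. Then $|w|^2\le R_j$. For a suitable sign, each of the three vectors $x=b_1,\ b_2,\ b_2\pm b_1$ satisfies $A_1\le|x|^2\le A_1+A_2$. For each of these, $b_j+\Lambda$ is a union of cosets of $\Z x$ lying on parallel lines with spacing $\delta$, where $\delta^2=A_1A_2/|x|^2$. Two of these lines are within distance $\delta$ of $w$, and each of the two contains a point $y\in b_j+\Lambda$ with
\begin{equation*}
|x|^2+|y|^2\le R_j+\tfrac54|x|^2+A_1A_2/|x|^2.
\end{equation*}
The span of $x,y$ meets the affine plane in the chosen line, so we obtain six further subspaces. The right side is convex in $|x|^2$. If $d\neq8$, then $m(k)\le6$ by Lemma \ref{lemsub}, and we get
\begin{equation}\label{c2a}
S\le\tfrac32(A_1+A_2)+R_j,\qquad P\le A_1+A_2.
\end{equation}
If $d=8$, then $m(k)\le7$. We add a third line in the direction $b_1$, at distance at most $3\delta/2$ from $w$, and get
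\begin{equation}\label{c2b}
S\le\tfrac54A_1+\tfrac94A_2+R_j,\qquad P\le A_1+A_2.
\end{equation}

\smallskip
\emph{Case 3: neither Case 1 nor Case 2 applies.} Then $d$ is composite. If $\Q(\beta_2)$ is a maximal subfield, then one of $\beta_3,\dots,\beta_{d'+1}$ lies outside it, and so $d=4$. If it is not maximal, then $d=8$ and
\begin{equation*}
\Q\subset\Q(\beta_2)\subset\Q(\beta_2,\beta_3)\subset\Q(\beta_2,\beta_3,\beta_j)=k
\end{equation*}
is a tower of quadratic extensions for some $j\in\{4,5\}$.

For $d=8$ we take $x=b_1$ and $y=b_j+n_3b_3+n_2b_2+n_1b_1$. Two integers $n_3$ put the $b_3^*$-coordinate of $y$ in $[-1,1]$. By Lemma \ref{lemstep}, one of them satisfies $k=\Q(\beta_2,\beta_j+n_3\beta_3)$. In the same way we choose $n_2$ so that the $b_2^*$-coordinate lies in $[-1,1]$ and $k=\Q(y/x)$. Finally we choose $n_1$ to minimize $|y|$. For $d=4$ we proceed likewise with $y=b_3+n_2b_2+n_1b_1$. Thus $P=A_1$ and
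\begin{equation}\label{c3}
S\le\begin{cases}\frac54A_1+A_2+A_3&\text{if $d=4$,}\\[2pt] \frac54A_1+A_2+\frac34A_3+R_j&\text{if $d=8$.}\end{cases}
\end{equation}

\smallskip
It remains to insert numerical values. To bound a positive linear combination of $A_1$ and $A_2$ we use $A_2\le\gamma_{d-1}A_1^{-1/(d-1)}$. The result is convex in $A_1$, so it suffices to evaluate it at the ends of the range of $A_1$. Unless we restrict it further, this range is $[u^{-1},\gamma_d]$.

If $d=3,5,7$, we are in Case 1, and $S+P\le\frac94A_1+A_2$ is at most $4.4$, $4.7$, $5.6$, respectively. So (\ref{crude}) applies.

If $d=4$, then $\frac54A_1+A_2\le3.09$. When $A_1A_2\ge1/9$ we have $A_3\le3.47$ by (\ref{kz}). Otherwise $A_2\le u/9<1.49$, $A_1\le(4/27)^{1/2}<0.39$ and $A_3\le4.23$. Either way, (\ref{c3}) gives $S\le6.56$.

If $d=6,9,10$, we use (\ref{c2a}). Here $A_1+A_2$ is at most $3.04$, $4.05$, $4.41$, and by (\ref{beta}) the number $R_j$ is at most $3.68$, $3.225$, $4.54$, respectively.

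If $d=8$ and $A_1\le1$, then
\begin{equation*}
\tfrac54A_1+\tfrac94A_2\le6,\quad \tfrac54A_1+A_2\le3.07,\quad A_1+A_2\le2.82,\quad A_3\le2.57,\quad R_j\le4.
\end{equation*}
If $d=8$ and $A_1\ge1$, then $A_1\cdots A_i\ge(3/4)^{i(i-1)/2}$. So (\ref{kz}) gives $A_3\le1.75$, $A_4\le1.81$ and $A_5\le2.18$, and we have
\begin{equation*}
\tfrac54A_1+\tfrac94A_2\le6.2,\quad \tfrac54A_1+A_2\le4.15,\quad A_1+A_2\le3.65,\quad R_j\le3.07.
\end{equation*}
We insert these bounds in (\ref{c2b}) and (\ref{c3}).

For composite $d$ the outcome is as follows.
\begin{equation*}
\begin{array}{c|cccccc}
d&4&6&8\ (A_1\le1)&8\ (A_1\ge1)&9&10\\ \hline
S\le&6.56&8.24&10&9.27&9.3&11.16\\
P\le&1.42&3.04&2.82&3.65&4.05&4.41\\
J_d(S,P)<&2.76&3.12&3.04&2.66&2.38&3.17
\end{array}
\end{equation*}
The last row comes from the binomial theorem, since $\cos^2\phi$ and $\cos^4\phi$ have means $1/2$ and $3/8$. For $d=9$ we first raise the exponent from $9/2$ to $5$ by H\"older's inequality. The result now follows from Lemma \ref{lempair}.
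\end{proof}

\section{Imaginary quadratic fields}

\begin{theorem}\label{thmquad}
Let $k\ne\Q(\sqrt{-163})$ be an imaginary quadratic field of discriminant $-D$. Then $k$ has an ideal class in which every integral ideal has norm greater than $(D/163)^{1/2}$.
\end{theorem}

\begin{proof}
Put $X=(D/163)^{1/2}$ and $Y=\sqrt{163}/2$, and note that
\begin{equation*}
Y^{1/8}=1.26076\cdots,\qquad Y^{7/8}=5.0632\cdots,\qquad \log Y=1.8537\cdots.
\end{equation*}
We assume that every class contains an integral ideal of norm at most $X$, so that $X\ge1$, and we show that $D=163$.

An integral ideal is called primitive if no rational prime divides it. Let $\cA$ be the set of primitive ideals of norm at most $X$. This set meets every class and is closed under taking divisors. For $\fa\in\cA$ we put $t_\fa=X/N\fa$, so that $1\le t_\fa\le X$.

Let $L$ be the ideal lattice attached to a fractional ideal $\fc$. A primitive ideal in the class of $\fc^{-1}$ has the form $\fa=\xi\fc^{-1}$, and $\xi$ gives a primitive vector of $L$ of squared length $2N\fa/\sqrt D=N\fa/(XY)$. Distinct primitive ideals give independent vectors, and the product of the lengths of two such vectors is at least $1$. So the norms of two distinct primitive ideals in one class have product at least $X^2Y^2$. It follows that $\cA$ contains exactly one ideal from each class, and that
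\begin{equation}\label{gap}
\text{no primitive ideal has norm strictly between $X$ and $163X/4$.}
\end{equation}

If $\fa\in\cA$, then (\ref{pois}) with $r=1$ shows that the corresponding lattice satisfies $\theta_L(v)\ge(Yt_\fa v)^{1/2}$. Hence (\ref{hecke}) and Lemma \ref{lemeps} give, for $7/8\le\sigma<1$,
\begin{equation}\label{sumG}
\sum_{\fa\in\cA}G_\sigma(t_\fa)\le0,\quad\text{where}\quad G_\sigma(t)=\frac{(Yt)^\sigma}\sigma-\frac{(Yt)^{1-\sigma}}{1-\sigma}.
\end{equation}

\smallskip
\emph{Suppose first that $\log X\ge6.4$.} A prime ideal dividing a primitive ideal has prime norm, and at most two prime ideals have a given norm. Chebyshev's function satisfies $\psi(t)<1.04\,t$ for all $t>0$ by \cite[Theorem 12]{RS}. Writing $\fa=\fb\fp^n$ we obtain
\begin{equation*}
\sum_{\fa\in\cA}\log N\fa=\sum_{\fa\in\cA}\ \sum_{\fp^n\mid\fa}\log N\fp\le\sum_{\fb\in\cA}2\psi(t_\fb)\le2.08\sum_{\fb\in\cA}t_\fb.
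\end{equation*}
Adding this to (\ref{sumG}) yields
\begin{equation}\label{sumPhi}
\sum_{\fa\in\cA}\Phi(t_\fa)\le0,\quad\text{where}\quad\Phi(t)=G_\sigma(t)+\log X-\log t-2.08\,t.
\end{equation}
We choose $\sigma=1-\varepsilon$ with $\varepsilon=\min\{1/8,\,1/\log X\}$, and we claim that $\Phi$ is positive on $[1,X]$. We have $\log X-1/\varepsilon\ge-1.6$, and $Y^\sigma/\sigma$ increases with $\sigma$. Therefore
\begin{equation}\label{Phi}
\Phi(t)\ge5.786\,t^{1-\varepsilon}-\frac{(Yt)^\varepsilon-1}{\varepsilon}-1.6-\log t-2.08\,t.
\end{equation}
As $(Y^\varepsilon-1)/\varepsilon\le8(Y^{1/8}-1)<2.087$, we get $\Phi(1)>0$. Next, with $w=t^{-1/8}$,
\begin{equation*}
\Phi'(t)=Y^\sigma t^{-\varepsilon}-Y^\varepsilon t^{\varepsilon-1}-t^{-1}-2.08\ge5.06\,w-2.27\,w^7-2.08.
\end{equation*}
The right side is concave in $w$, and it is positive at $w=1$ and at $w=0.44<600^{-1/8}$. So $\Phi$ is positive on $[1,600]$. If $600\le t\le X$, then $t^{-\varepsilon}\ge e^{-1}$ and $\varepsilon\log(Yt)\le1.24$. The second inequality implies that $(Yt)^\varepsilon-1\le2\varepsilon\log(Yt)$, and so (\ref{Phi}) gives
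\begin{equation*}
\Phi(t)\ge0.048\,t-3\log t-5.4>0.
\end{equation*}
This proves the claim, which contradicts (\ref{sumPhi}).

\smallskip
\emph{We may therefore assume that $X<602$.} We take $\sigma=7/8$, and write
\begin{equation*}
G(t)=\tfrac78G_{7/8}(t)=(Yt)^{7/8}-7(Yt)^{1/8}.
\end{equation*}
This function is increasing for $t\ge1$, and
\begin{equation}\label{Gval}
G(1)>-3.77,\qquad G(2)>-0.34,\qquad G(2.1)>0,\qquad G(5)>9.
\end{equation}
Moreover, for $41\le t\le602$ we have
\begin{equation}\label{Glin}
G(t)/t\ge5.06\cdot602^{-1/8}-8.83\cdot41^{-7/8}>1.9.
\end{equation}

By (\ref{gap}), if $\fa\in\cA$, $N\fp\le37$ and $\fa\fp$ is primitive, then $\fa\fp\in\cA$. This has two consequences. First, no prime $p\le37$ splits in $k$, for otherwise $\cA$ would contain all powers of a prime ideal above $p$. Second, if $\fr$ is the product of the ramified prime ideals of norm at most $37$, then $\fb\fr\in\cA$ for every $\fb\in\cA$ that is coprime to $\fr$.

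Suppose that $\cA$ contains a prime ideal of norm at least $41$. Then $N\fr\le X/41$. So each $\fa\in\cA$ with $G(t_\fa)\le0$ has a prime factor $\fp$ of norm $p\ge41$. We choose one, and assign $\fa$ to the ideal $\fb=\fa\fp^{-1}$ of $\cA$. Then $t_\fb\ge41$ and $t_\fb/2.1<p\le t_\fb$. As $p$ is coprime to $6$, a given $\fb$ admits at most $0.175\,t_\fb+2\le t_\fb/4$ values of $p$. Thus at most $t_\fb/2$ ideals are assigned to $\fb$. By (\ref{Gval}) and (\ref{Glin}), their contribution to $\sum_{\fa} G(t_\fa)$, together with that of $\fb$, is at least
\begin{equation*}
1.9\,t_\fb-3.77\,t_\fb/2>0.
\end{equation*}
All the remaining terms are positive, and this contradicts (\ref{sumG}).

Hence $\cA$ is the set of divisors of $\fr$. The integer $N\fr\le X$ is squarefree, and (\ref{sumG}) implies that $\sum_{n\mid N\fr}G(n)\le0$. By (\ref{Gval}) this forces $N\fr\le3$, so the class number is at most $2$. Class number $1$ requires $D\le163$, and class number $2$ requires $D\le427$ (see \cite{St1}, \cite{St2}). Therefore $X<2$, and $\cA$ has only one element. Then $D\le163$, and $X\ge1$ gives $D=163$.
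\end{proof}

\section{Proof of Theorem \ref{thm1}}

The case $d=1$ is trivial. If $d\ge3$, the theorem follows from (\ref{l1}), Lemma \ref{lem11} and Lemma \ref{lemsmall}, because $3.2<41/\sqrt{163}$.

If $k$ is real quadratic of discriminant $D$, we take $\alpha=(b+\sqrt D)/2$, where $b\equiv D\pmod2$ and $\sqrt D-2<b<\sqrt D$. This is an algebraic integer in $(1,\sqrt D)$ whose conjugate lies in $(-1,0)$. Hence $|f_\alpha|$ and $H(\alpha)^2$ are both less than $\sqrt D$.

Let $k\ne\Q(\sqrt{-163})$ be imaginary quadratic of discriminant $-D$, and put $X=(D/163)^{1/2}$. The least norm of an integral ideal in a class is the first coefficient of the corresponding reduced form. So Theorem \ref{thmquad} provides coprime integers $a,b,c$ with
\begin{equation*}
b^2-4ac=-D,\qquad |b|\le a\le c,\qquad X<a\le(D/3)^{1/2}.
\end{equation*}
A root $\alpha$ of $aT^2+bT+c$ generates $k$, and
\begin{equation*}
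|f_\alpha|=H(\alpha)^2=c\le\frac a4+\frac D{4a}<\frac X4+\frac D{4X}=41X.
\end{equation*}
This is (\ref{main}) with strict inequality. For $\Q(\sqrt{-163})$ we take a root of $T^2+T+41$.

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

Let $S$ and $P$ be given by (\ref{SP}) with $m=d-1$. By (\ref{mono}), as $d\to\infty$ we have
\begin{equation*}
\frac Sd\to\frac1{2\pi}+\frac18<(0.54)^2\quad\text{and}\quad\frac{S+P}d\to\frac1{2\pi}+\frac14<(0.64)^2.
\end{equation*}
Since $J_d(S,P)\le((S+P)/d)^{d/2}$, Theorem \ref{thm3} follows from Lemma \ref{lempair}, Lemma \ref{lemlarge} and (\ref{l1}).

We turn to Theorem \ref{thm2}. By \cite[Theorem 1.2]{VW} we may assume that $k$ is totally complex, so that $d=2s$. Then Lemma \ref{lempair} gives (\ref{vw}) as soon as $S/d\le2/\pi=0.6366\cdots$. From (\ref{SP}) and (\ref{table}) we get $S/d<0.62$ for $d=26$ and $d=28$. By (\ref{mono}) the same holds for all $d\ge28$. This proves the first assertion.

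For $d\le24$ we refine the argument of \cite[Section 4]{VW}. As in \cite{FSW}, the prime that it requires is supplied by the zero-free half-plane. Put $Q=c_k^d$, and fix a smooth function $\omega\ge0$ with integral $1$ and support in $[0.92,1]$. The explicit formula and the standard bound for the number of zeros in a unit interval \cite[Theorem 5.11 and Proposition 5.7]{IK}, combined with Theorem \ref{qrh}, give
\begin{equation*}
\sum_{\fp}\sum_{n\ge1}\omega\bigl(N\fp^n/Q\bigr)\log N\fp=Q+O\bigl(Q^{7/8}\log|\Delta_k|\bigr).
\end{equation*}
The terms in which $N\fp^n$ is not a prime number contribute $O(Q^{1/2}\log Q)$. As $d\le24$, the implied constants are absolute and effective, and $Q\gg|\Delta_k|^{1/2}$. So if $|\Delta_k|$ exceeds an effective constant, there is a prime ideal $\fp$ whose norm is a prime $p$ with $0.92\,Q\le p\le Q$.

We regard $\fp^{-1}$ as a lattice in $\C^s$ with the usual Lebesgue measure, so that its determinant is $2^{-s}|\Delta_k|^{1/2}/p$. Suppose that it has no nonzero point in the open unit polydisc. Then the open polydiscs of radius $1/2$ centered at its points form a packing of density $p/Q\ge0.92$. Fixing the last $s-1$ coordinates produces a packing of equal discs in the plane, which has density at most $\pi/\sqrt{12}<0.91$ (see \cite[Chapter 1]{CS}). Integrating over those coordinates gives a contradiction.

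Hence there is a nonzero $\alpha\in\fp^{-1}$ whose conjugates all have absolute value less than $1$. It is not an algebraic integer, so its denominator ideal is $\fp$, and $H(\alpha)^d=p\le c_k^d$. The Mahler measure of $f_\alpha$ is its leading coefficient $a$, and therefore $p=a^{[k:\Q(\alpha)]}$. As $p$ is prime, $k=\Q(\alpha)$. By Hermite's theorem only finitely many fields remain, and Theorem \ref{thm2} is proved.

\section{The field $\Q\bigl(\sqrt{-163}\bigr)$}\label{s163}

Vaaler and Widmer \cite[Section 7]{VW} showed by a finite search that the least height of a generator of this field is $\sqrt{41}$. For completeness we give a direct argument that covers both heights.

The class number is $1$, so a generator can be written as $\alpha=\eta/\xi$ with coprime algebraic integers $\xi$ and $\eta$. By Gauss's lemma,
\begin{equation*}
f_\alpha(T)=(\xi T-\eta)(\overline\xi T-\overline\eta).
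\end{equation*}
At least one of $\xi$ and $\eta$ is irrational, and its norm is then an integer not less than $163/4$. Therefore
\begin{equation*}
|f_\alpha|\ge H(\alpha)^2=\max\bigl\{\xi\overline\xi,\ \eta\overline\eta\bigr\}\ge41=\frac{41}{\sqrt{163}}\,|\Delta_k|^{1/2}.
\end{equation*}
Thus the constant in Theorem \ref{thm1} cannot be lowered for either height.

\end{document}
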